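\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\large\bf ON THE MAXIMAL AVERAGE ENTANGLEMENT OF MANY QUDITS:
HOW FAR PAGE'S VALUE CAN BE EXCEEDED}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

For a state of $n \gg d^{2}$ qudits of large prime power dimension $d$, the
smallest possible average entropy deficit of a balanced cut is found
asymptotically. It is $2\ln d/d^{2}$ for even $n$ and $\ln d/d^{2}$ for odd
$n$, while a random state has deficit $1/2$ and $1/(2d)$, respectively.

\begin{center}
{\large\bf \S\;1. Introduction and main results}
\end{center}

Let $\psi \in (\mathbb{C}^{d})^{\otimes n}$ be a pure state of $n \geq 4$
qudits, $d \geq 2$. For $S \subseteq \{1,\ldots,n\}$, let $\rho_{S}$ be its
reduced state on $S$ and let $H(\rho_{S}) = -{\rm Tr}\,\rho_{S}\ln\rho_{S}$.
Throughout the paper
\begin{equation}\label{par}
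k = \lfloor n/2 \rfloor, \qquad q = d^{2}, \qquad
h = d^{2k+2-n} =
\begin{cases} d^{2}, & n \text{ even},\\ d, & n \text{ odd}. \end{cases}
\end{equation}
The {\it entropy deficit} of $S$ is
$$
D(S) = |S|\ln d - H(\rho_{S}) \geq 0.
$$
Its average over the balanced cuts, and the minimum of that average, are
$$
\Delta(\psi) = \binom{n}{k}^{-1}\sum_{|S| = k}D(S), \qquad
\Delta(n,d) = \min_{\psi}\Delta(\psi).
$$
Thus $k\ln d - \Delta(n,d)$ is the largest average entanglement entropy of a
balanced cut that $n$ qudits can have.

The search for the most entangled states in this sense goes back to
\cite{HS,BSSB,BP}. The equality $\Delta(n,d) = 0$ means that an
{\it absolutely maximally entangled} state exists. By Scott's bound \cite{Sc},
this is possible only if
\begin{equation}\label{scott}
n \leq 2(d^{2}-1) \quad (n \text{ even}), \qquad
n \leq 2d(d+1)-1 \quad (n \text{ odd}).
\end{equation}
For larger $n$ the different cuts conflict with each other, an effect known as
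entanglement frustration \cite{F}. For qubits, the nonzero values
$\Delta(4,2)$ and $\Delta(7,2)$ were recently found in \cite{Le}, where bounds
for $n = 8,9$ are also derived from the minimal average purity.

For large $n$ the usual benchmark is a Haar random state. By Page's formula
\cite{P,FK},
\begin{equation}\label{page}
\mathbf{E}\,\Delta(\psi) = \frac{h}{2q} + o(1), \qquad n \to \infty,
\end{equation}
which is $1/2$ for even $n$ and $1/(2d)$ for odd $n$. The question considered
here is how much of the deficit \eqref{page} is unavoidable. We know of no
published lower bound on $\Delta(n,d)$ that stays positive as $n \to \infty$.

Introduce the quantities
\begin{equation}\label{defac}
\varphi(x) = x\ln x - x + 1, \qquad
c(t) = \frac{\varphi(t)}{(t-1)^{2}}, \qquad
a = \frac{(h-1)^{2}}{hq-1}.
\end{equation}
Our main result is the following.

\medskip

{\bf Theorem 1.} 1) {\it For all $d \geq 2$, $n \geq 4$ and $t > h$,}
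\begin{equation}\label{low}
\Delta(n,d) \geq \left(a - \frac{t-1}{k+2}\right)
\left(\frac{1}{c(t)} + \frac{6}{\ln(t/h)}\right)^{-1}.
\end{equation}

2) {\it If $d$ is a prime power, then}
\begin{equation}\label{up}
\Delta(n,d) \leq \frac{\ln h}{q-1}\times
\begin{cases}
1 + d^{1-k}, & n \text{ even},\\
1 + q^{-1} + d^{-k}, & n \text{ odd}.
\end{cases}
\end{equation}

3) {\it If $d$ is a prime power, then
\begin{equation}\label{asym}
\Delta(n,d) = \frac{\ln h}{d^{2}}
\left[1 + O\left(\frac{1}{\ln d} + \frac{d^{2}}{n}\right)\right],
\end{equation}
where the implied constant is absolute. The lower estimate in \eqref{asym}
holds for every integer $d \geq 2$.}

\medskip

So for $n \gg d^{2}$ the leading term of the optimum depends on $n$ only
through its parity. As $d$ grows, it becomes a vanishing fraction of Page's
deficit. Random states are not optimal for small $d$ either.

\medskip

{\bf Corollary 1.} {\it Let $d$ be a fixed prime power. The upper limit of
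$\Delta(n,d)$ along even $n$ is strictly less than Page's value $1/2$. If
$d \geq 3$, the upper limit along odd $n$ is strictly less than $1/(2d)$. For
qubits and all sufficiently large even $n$,}
\begin{equation}\label{qubit}
0.05 < \Delta(n,2) < 0.4394.
\end{equation}

{\bf Corollary 2.} {\it Theorem 1 remains true if $H$ is replaced by the
R\'enyi entropy of any order $\alpha \in [1,\infty]$.}

\medskip

{\it Remark} 1. For $t$ close to $h$, the right-hand side of \eqref{low} is
positive exactly when $k+2 > (hq-1)/(h-1)$, that is, exactly when
\eqref{scott} fails. Hence part 1) is a quantitative form of Scott's bound.

{\it Remark} 2. Weight enumerators \cite{R,Sc} control the purity
${\rm Tr}\,\rho_{S}^{2}$, but a constant relative excess of purity does not
force a constant entropy deficit. A single eigenvalue of size $d^{-k/2}$
doubles the purity and changes the entropy by $o(1)$. We therefore first cut
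off the large eigenvalues of each reduced state on $k+1$ qudits. The resulting
operators are no longer marginals of one state. Nevertheless, the second moment
argument behind Johnson's bound \cite{J} still applies to them, and their
overlaps can be converted into entropy with the sharp constant.

{\it Remark} 3. The new part of Theorem 1 is the lower bound. The upper bound
comes from a standard averaging over a known ensemble, the stabilizer states of
Hermitian self-dual codes \cite{CRSS,KKKS}. For qubits this ensemble was used
in \cite{B} for a related problem from \cite{Z}, namely counting the balanced
cuts that are exactly maximally entangled. The entanglement of unrestricted
random stabilizer states was studied in \cite{SL,DP}.

{\it Remark} 4. We do not determine the limit of $\Delta(n,d)$ for a fixed $d$.
In particular, a gap remains in \eqref{qubit}. If $d$ is not a prime power, we
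prove only the lower bound.

\medskip

The truncated reduced states are introduced and estimated in \S\,2. Theorem 1
and the corollaries are proved in \S\,3, using the states described in \S\,4.
The calculation behind the constant $0.4394$ is in the Appendix.

\begin{center}
{\large\bf \S\;2. Entropy deficit and truncated reduced states}
\end{center}

An operator on a set of qudits is identified with its tensor product with the
identity on the other qudits. Scalars stand for multiples of the identity.
Denote by $\tau$ the normalized trace, $\tau(1) = 1$, and put
$$
X_{S} = d^{|S|}\rho_{S}.
$$
Then $\tau(X_{S}) = 1$ and
\begin{equation}\label{Dphi}
D(S) = \tau(X_{S}\ln X_{S}) = \tau\bigl(\varphi(X_{S})\bigr).
\end{equation}

Let $E_{i}$ be the normalized partial trace over qudit $i$. Equivalently,
$$
E_{i}Y = \frac{1}{q}\sum_{W}WYW^{*},
$$
where $W$ runs over the $q$ clock-and-shift operators on qudit $i$, one of
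which is the identity. The map $E_{i}$ is positive and unital, and
\begin{equation}\label{cond}
\tau(YZ) = \tau\bigl((E_{i}Y)Z\bigr) \quad
\text{if $Z$ acts trivially on qudit $i$}.
\end{equation}
For $i \in S$ we have $E_{i}X_{S} = X_{S \setminus \{i\}}$. Keeping only the
term $W = 1$ in the sum gives
\begin{equation}\label{dom}
X_{S} \leq q\,X_{S \setminus \{i\}}.
\end{equation}

Fix $t > h$, so that in particular $t > 2$. For each set $A$ with $|A| = k+1$,
define by functional calculus
\begin{equation}\label{trunc}
Y_{A} = \min\{X_{A},t\}, \qquad \eta_{A} = \tau(X_{A} - Y_{A}) = 1-\tau(Y_{A}).
\end{equation}
Let $\eta$ be the average of $\eta_{A}$ over all such $A$. We first show that
the removed mass is small when the deficit is small.

\medskip

{\bf Lemma 1.} {\it The inequality $\eta \leq \Delta(\psi)/\ln(t/h)$ holds.}

{\it Proof.} Since $\psi$ is pure, $\rho_{A}$ and $\rho_{A^{c}}$ have the same
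nonzero eigenvalues. Hence the nonzero eigenvalues of $X_{A}$ are $h$ times
those of $X_{A^{c}}$. The dimension of the system $A$ is also $h$ times that of
$A^{c}$. With $r = t/h > 1$ and $x_{+} = \max\{x,0\}$, this gives
$$
\eta_{A} = \tau\bigl((X_{A}-t)_{+}\bigr) = \tau\bigl((X_{A^{c}}-r)_{+}\bigr).
$$
We have $\varphi \geq 0$ and $\varphi'(x) = \ln x$, so
$\varphi(x) \geq (x-r)_{+}\ln r$ for all $x \geq 0$. By \eqref{Dphi},
$\eta_{A} \leq D(A^{c})/\ln r$.

The size of $A^{c}$ is $k$ or $k-1$. By subadditivity of entropy, $D(S)$ does
not decrease when a qudit is added to $S$. Therefore the average of $D(A^{c})$
is at most $\Delta(\psi)$. $\qquad \Box$

\medskip

Next, a truncated operator keeps a definite overlap with the support of any
reduced state on one more qudit.

\medskip

{\bf Lemma 2.} {\it Let $A \subset T$, $|A| = k+1$, $|T| = k+2$. Let $\Pi$ be
an orthogonal projector on the system $T$ with $\Pi X_{T} = X_{T}$. Then}
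\begin{equation}\label{over}
\tau(\Pi Y_{A}) \geq \frac{1 - 2\eta_{A}}{q}.
\end{equation}

{\it Proof.} Put $V = v(X_{A})$, where $v(x) = 1$ for $x \leq t$ and
$v(x) = \sqrt{t/x}$ for $x > t$. Then $0 \leq V \leq 1$, the operator $V$
commutes with $X_{A}$, and $Y_{A} = VX_{A}V$. By \eqref{dom},
$$
q\,\tau(\Pi Y_{A}) \geq \tau(\Pi VX_{T}V) = \tau(M^{*}M), \qquad
M = \Pi VX_{T}^{1/2}.
$$
We have $\tau(X_{T}) = 1$ and $X_{T}^{1/2}\Pi = X_{T}^{1/2}$. The
Cauchy--Schwarz inequality therefore gives
$$
\tau(M^{*}M) \geq \bigl|\tau(X_{T}^{1/2}M)\bigr|^{2} = \tau(VX_{T})^{2}.
$$
Since $V$ acts only on $A$, it follows from \eqref{cond} that
$$
\tau(VX_{T}) = \tau(VX_{A}) \geq \tau(V^{2}X_{A}) = 1 - \eta_{A} \geq 0.
$$
It remains to use $(1-\eta_{A})^{2} \geq 1 - 2\eta_{A}$. $\qquad \Box$

\medskip

The last lemma turns the second moment of a bounded operator into the entropy
deficit of any operator above it. The two operators need not commute.

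\medskip

{\bf Lemma 3.} {\it If $0 \leq Z \leq X$ and $Z \leq t$, then}
\begin{equation}\label{var}
\tau\bigl((Z-1)^{2}\bigr) \leq
\frac{\tau\bigl(\varphi(X)\bigr)}{c(t)} + 2\tau(X-Z).
\end{equation}

{\it Proof.} Let $z_{j}$ and $x_{j}$ be the eigenvalues of $Z$ and $X$ in
decreasing order, and put $y_{j} = \min\{x_{j},t\}$. By Weyl's monotonicity
theorem, $0 \leq z_{j} \leq y_{j} \leq x_{j}$. Hence
$$
(z_{j}-1)^{2} - (y_{j}-1)^{2} = (y_{j}-z_{j})(2-y_{j}-z_{j})
\leq 2(x_{j}-z_{j}).
$$
Taylor's formula gives
$$
c(y) = \int_{0}^{1}\frac{1-s}{1+s(y-1)}\,ds,
$$
so $c$ is decreasing. Also, $\varphi$ is increasing on $[1,\infty)$. Thus
$$
c(t)(y_{j}-1)^{2} \leq \varphi(y_{j}) \leq \varphi(x_{j}).
$$
Combining these inequalities and averaging over $j$ gives \eqref{var}.
$\qquad \Box$

\begin{center}
{\large\bf \S\;3. Proof of Theorem 1}
\end{center}

1) Fix a state $\psi$ and a set $T$ with $|T| = k+2$. For $i \in T$ write
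$Y_{i} = Y_{T \setminus \{i\}}$ and $\eta_{i} = \eta_{T \setminus \{i\}}$. Put
$$
\overline{Y} = \frac{1}{k+2}\sum_{i \in T}Y_{i}, \qquad
\overline{\eta} = \frac{1}{k+2}\sum_{i \in T}\eta_{i}, \qquad
Q_{T} = \tau\bigl((\overline{Y}-1)^{2}\bigr).
$$
We estimate $Q_{T}$ from both sides.

{\it Lower estimate.} The rank of $\rho_{T}$ is at most $d^{n-k-2}$. Choose a
projector $\Pi$ on $T$ of exactly this rank with $\Pi X_{T} = X_{T}$. Then
$$
\theta := \tau(\Pi) = d^{n-2k-4} = \frac{1}{hq}, \qquad
\tau\bigl((\Pi-\theta)^{2}\bigr) = \theta(1-\theta).
$$
By Lemma 2 and the inequality $\tau(\overline{Y}) \leq 1$,
$$
\tau\bigl((\Pi-\theta)(\overline{Y}-1)\bigr) =
\tau(\Pi\overline{Y}) - \theta\,\tau(\overline{Y}) \geq
\frac{1}{q}\left(1 - \frac{1}{h} - 2\overline{\eta}\right).
$$
The Cauchy--Schwarz inequality now gives
$$
Q_{T} \geq \frac{h^{2}}{hq-1}
\left(1 - \frac{1}{h} - 2\overline{\eta}\right)_{+}^{2}.
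$$
For $u \geq 0$ and real $x$ we have $x_{+}^{2} \geq 2ux - u^{2}$. Taking
$u = 1 - 1/h$ and using $h(h-1) \leq hq-1$, we obtain
\begin{equation}\label{Qlow}
Q_{T} \geq a - \frac{4h(h-1)}{hq-1}\,\overline{\eta} \geq a - 4\overline{\eta}.
\end{equation}

{\it Upper estimate.} Expand
\begin{equation}\label{exp}
Q_{T} = \frac{1}{(k+2)^{2}}\sum_{i,j \in T}\tau\bigl((Y_{i}-1)(Y_{j}-1)\bigr).
\end{equation}
Since $Y_{i}^{2} \leq tY_{i}$, $\tau(Y_{i}) \leq 1$ and $t > 2$, each diagonal
term satisfies
\begin{equation}\label{diag}
\tau\bigl((Y_{i}-1)^{2}\bigr) \leq (t-2)\tau(Y_{i}) + 1 \leq t-1.
\end{equation}

Now let $i \neq j$, and put $S = T \setminus \{i,j\}$ and $Z_{ij} = E_{j}Y_{i}$.
The operator $Z_{ij}$ acts on $S$. From \eqref{trunc} and the positivity of
$E_{j}$,
$$
0 \leq Z_{ij} \leq X_{S}, \qquad Z_{ij} \leq t, \qquad
\tau(X_{S} - Z_{ij}) = \eta_{i}.
$$
The operator $Y_{j}$ acts trivially on qudit $j$, and $Z_{ij}$ acts trivially
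on qudit $i$. Applying \eqref{cond} twice, and then Lemma 3 with \eqref{Dphi},
we get
\begin{equation}\label{off}
\begin{aligned}
\tau\bigl((Y_{i}-1)(Y_{j}-1)\bigr)
&= \tau\bigl((Z_{ij}-1)(Z_{ji}-1)\bigr) \\
&\leq \frac{1}{2}\tau\bigl((Z_{ij}-1)^{2}\bigr) +
\frac{1}{2}\tau\bigl((Z_{ji}-1)^{2}\bigr) \\
&\leq \frac{D(S)}{c(t)} + \eta_{i} + \eta_{j}.
\end{aligned}
\end{equation}

{\it Averaging.} Choose $T$ uniformly among the sets of size $k+2$, and choose
distinct $i,j \in T$ uniformly. Then $S$ is a uniform set of size $k$, and
$T \setminus \{i\}$ is a uniform set of size $k+1$. Hence
\eqref{Qlow}--\eqref{off} imply
$$
a - 4\eta \leq \frac{t-1}{k+2} + \frac{\Delta(\psi)}{c(t)} + 2\eta.
$$
By Lemma 1,
$$
a - \frac{t-1}{k+2} \leq
\Delta(\psi)\left(\frac{1}{c(t)} + \frac{6}{\ln(t/h)}\right).
$$
Since $\psi$ was arbitrary, \eqref{low} follows.

\medskip

2) This is Proposition 1 in \S\,4.

\medskip

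3) Since $k \geq 2$, the right-hand side of \eqref{up} equals
$d^{-2}(1+O(1/d))\ln h$. For the lower estimate we may assume that $d$ is
large, because for bounded $d$ it follows from $\Delta(n,d) \geq 0$. Put
$\varepsilon = 1/\ln d$ and $t = (1+\varepsilon)h$. For either parity of $n$,
$$
a = \frac{h}{q}\bigl(1+O(1/d)\bigr), \qquad
c(t) = \frac{\ln h}{h}\bigl(1+O(\varepsilon)\bigr).
$$
Moreover,
$$
\frac{6\,c(t)}{\ln(t/h)} = O\left(\frac{\ln^{2}d}{d}\right) = O(\varepsilon),
\qquad \frac{t-1}{a(k+2)} = O\left(\frac{d^{2}}{n}\right).
$$
Substituting these into \eqref{low} gives the lower estimate in \eqref{asym}.
Theorem 1 is proved. $\qquad \Box$

\medskip

{\it Proof of Corollary} 1. The function $\ln q/(q-1)$ is decreasing, and
$(\ln 4)/3 < 1/2$. Together with \eqref{up}, this settles even $n$. For odd
$n$, the ratio of the limit of the bound \eqref{up} to $1/(2d)$ is
$$
\frac{2\ln d}{d}\cdot\frac{d^{2}+1}{d^{2}-1}.
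$$
It decreases for $d \geq 3$ and is less than $0.92$ at $d = 3$.

For qubits and even $n$ we have $h = q = 4$ and $a = 3/5$. With $t = 12$, the
right-hand side of \eqref{low} tends to
$$
\frac{3}{5}\left(\frac{121}{12\ln 12 - 11} + \frac{6}{\ln 3}\right)^{-1} > 0.0504.
$$
The upper bound in \eqref{qubit} follows from formula \eqref{fine} of the
Appendix, whose right-hand side is $0.43933\ldots$ at $q = 4$. $\qquad \Box$

\medskip

{\it Proof of Corollary} 2. A R\'enyi entropy of order $\alpha \geq 1$ does not
exceed $H$, so the lower bounds remain valid. Every reduced state of the states
in \S\,4 is a multiple of a projector, so all their R\'enyi entropies coincide.
Hence the upper bounds remain valid too. $\qquad \Box$

\begin{center}
{\large\bf \S\;4. States from Hermitian self-dual codes}
\end{center}

In this section $d$ is a prime power. For a code
$C \subseteq \mathbb{F}_{q}^{n}$, denote by $C_{S}$ the set of codewords
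supported in $S$. We use two standard facts.

The first is the stabilizer construction \cite{CRSS,KKKS,FC}. Let
$C \subseteq \mathbb{F}_{q}^{n}$ be an additive subgroup such that
\begin{equation}\label{alt}
|C| = d^{n}, \qquad
\sum_{i=1}^{n}\bigl(u_{i}v_{i}^{d} - u_{i}^{d}v_{i}\bigr) = 0
\quad \text{for all } u,v \in C.
\end{equation}
Then there is a pure state of $n$ qudits for which each $X_{S}$ is $|C_{S}|$
times a projector. For this state
\begin{equation}\label{stab}
D(S) = \ln|C_{S}|.
\end{equation}

The second concerns the Hermitian form $\sum u_{i}v_{i}^{d}$ on
$\mathbb{F}_{q}^{s}$; see \cite{T}. The number of nonzero isotropic vectors is
\begin{equation}\label{iso}
I_{s} = \bigl(d^{s}-(-1)^{s}\bigr)\bigl(d^{s-1}+(-1)^{s}\bigr) =
d^{2s-1} + (-1)^{s}\bigl(d^{s}-d^{s-1}\bigr) - 1.
\end{equation}
The unitary group acts transitively on these vectors, and also on the totally
isotropic subspaces of each given dimension. For even $s$ there are totally
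isotropic subspaces of dimension $s/2$. They are the {\it Hermitian self-dual
codes}, and they satisfy \eqref{alt} with $n = s$.

\medskip

{\bf Proposition 1.} {\it For every prime power $d$ and every $n \geq 4$ there
is a stabilizer state $\psi$ for which $\Delta(\psi)$ is at most the right-hand
side of \eqref{up}.}

{\it Proof.} Let $C$ be a uniformly random Hermitian self-dual code of length
$2m$. By transitivity, a given nonzero isotropic vector belongs to $C$ with
probability
$$
\frac{d^{2m}-1}{I_{2m}} = \frac{1}{d^{2m-1}+1}.
$$
The set $C_{S}$ is a vector space over $\mathbb{F}_{q}$, so $|C_{S}| = q^{b}$
for an integer $b \geq 0$. Since $b(q-1) \leq q^{b}-1$,
\begin{equation}\label{first}
\mathbf{E}\ln|C_{S}| \leq \frac{\ln q}{q-1}\,\mathbf{E}\bigl(|C_{S}|-1\bigr) =
\frac{\ln q}{q-1}\cdot\frac{I_{|S|}}{d^{2m-1}+1}.
\end{equation}

Suppose that $n = 2k$, and take $m = k$. By \eqref{iso},
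$I_{k} \leq d^{2k-1} + d^{k}$. Averaging \eqref{stab} and \eqref{first} over
$S$ shows that some $C$ satisfies the first bound in \eqref{up}.

Suppose now that $n = 2k+1$. Take $m = k+1$ and put
$$
C' = \bigl\{(v_{1},\ldots,v_{n}):\ v \in C,\ v_{n+1} \in \mathbb{F}_{d}\bigr\}.
$$
A vector of weight one is not isotropic, so it lies neither in $C$ nor in
$C^{\perp} = C$. Hence deleting the last coordinate is injective on $C$, and
the map $v \mapsto v_{n+1}$ takes $C$ onto $\mathbb{F}_{q}$. It follows that
$|C'| = |C|/d = d^{n}$. The last coordinate contributes zero to the sum in
\eqref{alt} when $u_{n+1},v_{n+1} \in \mathbb{F}_{d}$. Therefore $C'$ satisfies
\eqref{alt}.

Let $S \subseteq \{1,\ldots,n\}$, $|S| = k$, and $S^{+} = S \cup \{n+1\}$. If
the last coordinate vanishes on $C_{S^{+}}$, then
$|C'_{S}| = |C_{S}| = |C_{S^{+}}|$. Otherwise $|C'_{S}| = d\,|C_{S}|$ and
$|C_{S^{+}}| = d^{2}|C_{S}|$. In both cases
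$$
\ln|C'_{S}| = \frac{1}{2}\ln|C_{S}| + \frac{1}{2}\ln|C_{S^{+}}|.
$$
By \eqref{iso}, $I_{k} + I_{k+1} \leq d^{2k+1} + d^{2k-1} + d^{k+1}$. Applying
\eqref{first} to $S$ and $S^{+}$, we get
$$
\mathbf{E}\ln|C'_{S}| \leq \frac{\ln d}{q-1}\bigl(1 + q^{-1} + d^{-k}\bigr).
$$
Averaging over $S$ gives the second bound in \eqref{up}. $\qquad \Box$

\bigskip

\hfill {\large\sl APPENDIX}

\medskip

We prove that for a fixed prime power $d$,
\begin{equation}\label{fine}
\limsup_{k \to \infty}\Delta(2k,d) \leq
\left[\frac{1}{q-1} - \frac{1}{q(q^{2}-1)} + \frac{1}{q^{3}(q^{3}-1)}\right]\ln q.
\end{equation}

Put $g_{r} = |{\rm GL}_{r}(\mathbb{F}_{q})|$. The number of $r$-dimensional
subspaces of $\mathbb{F}_{q}^{b}$ is
$$
B_{r}(b) = \frac{1}{g_{r}}\prod_{i=0}^{r-1}\bigl(q^{b}-q^{i}\bigr),
$$
which is a polynomial of degree $r$ in $x = q^{b}$. For all integers
$b \geq 0$,
\begin{equation}\label{cubic}
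b \leq B_{1}(b) - (q-1)B_{2}(b) + (q-1)(q^{2}-1)B_{3}(b).
\end{equation}
Indeed, direct substitution gives equality for $b = 0,1,2,3$. So the right-hand
side is the cubic polynomial interpolating $\log_{q}x$ at $1,q,q^{2},q^{3}$.
The fourth derivative of $\log_{q}x$ is negative, and therefore this polynomial
lies above $\log_{q}x$ for $x \geq q^{3}$.

Choosing an ordered basis one vector at a time shows that, for $s \geq 2r$, the
number of totally isotropic $r$-dimensional subspaces of $\mathbb{F}_{q}^{s}$ is
$$
N_{r}(s) = \frac{1}{g_{r}}\prod_{i=0}^{r-1}q^{i}I_{s-2i}.
$$
Let $C$ be a uniformly random Hermitian self-dual code of length $2k$, let
$|S| = k$, and let $b = \dim C_{S}$. By transitivity, each totally isotropic
$r$-dimensional subspace lies in $C$ with probability $B_{r}(k)/N_{r}(2k)$.
Hence, for fixed $r$, formula \eqref{iso} gives
$$
\mathbf{E}\,B_{r}(b) = B_{r}(k)\,\frac{N_{r}(k)}{N_{r}(2k)} =
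\frac{q^{kr}}{g_{r}}\,q^{-kr}\bigl(1+o(1)\bigr) \longrightarrow \frac{1}{g_{r}},
\qquad k \to \infty.
$$
Here $g_{1} = q-1$, $g_{2} = q(q-1)(q^{2}-1)$ and
$g_{3} = q^{3}(q-1)(q^{2}-1)(q^{3}-1)$. Taking expectations in \eqref{cubic},
and using $D(S) = b\ln q$, we obtain \eqref{fine}. $\qquad \Box$

\end{document}
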